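\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\OG}{\mathrm{O}}
\newcommand{\ON}{\OG(S_X,N_X)}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Rats}{\operatorname{Rats}}
\newcommand{\Xfg}{X_{f,g}}
\newcommand{\intf}[1]{\langle #1\rangle}

\begin{document}

\title[Automorphisms of a six-cuspidal double plane]
{Stochastic matrices and the automorphism group of a six-cuspidal double plane}
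\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, without machine computation, of Shimada's theorem on generators of the automorphism group of the $K3$ surface $w^2=f^2+g^3$. The proof rests on an elementary inequality for $6\times 3$ stochastic matrices. It also shows that the $463$ involutions among Shimada's $823$ generators suffice.
\end{abstract}

\maketitle

\section{Introduction}
The ground field is $\C$.

For a projective $K3$ surface $X$, the Torelli theorem reduces the study of $\Aut(X)$ to that of the isometries of the N\'eron--Severi lattice $S_X$ that preserve the nef cone. The usual way to find generators is Borcherds' method~\cite{B1,B2}, which Kondo~\cite{Kondo} applied to Kummer surfaces and Shimada~\cite{Sh15} made into an algorithm.

Let $f$ and $g$ be very general ternary forms of degrees $3$ and $2$, and let $\Xfg$ be the minimal resolution of the double plane
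\[
w^2=f^2+g^3 .
\]
The branch curve is a sextic of torus type with six cusps. Shimada~\cite[Theorem~1.1]{Sh24} found a generating set of $\Aut(\Xfg)$ consisting of $463$ involutions of double coverings $\Xfg\to\PP^2$ and $360$ Mordell--Weil translations of infinite order. (A double covering is only required to be generically finite.) We prove his theorem in the following stronger form, with the same involutions.

\begin{theorem}\label{thm:gens}
There are $463$ involutions, each associated with a double covering $\Xfg\to\PP^2$, that generate $\Aut(\Xfg)$. In particular, these involutions and $360$ elements of infinite order in Mordell--Weil groups of Jacobian fibrations of $\Xfg$ form a generating set.
\end{theorem}

The same argument gives his second result~\cite[Theorem~1.2]{Sh24}.

\begin{theorem}\label{thm:rats}
The smooth rational curves on $\Xfg$ form a single orbit of $\Aut(\Xfg)$.
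\end{theorem}

The proof in~\cite{Sh24}, the only earlier one known to us, embeds $S_X$ in the even unimodular hyperbolic lattice of rank $26$ and uses Conway's description~\cite{Conway} of its Weyl group. A computer then finds seven chambers with $110$ walls each, and identifies the chamber behind every wall. We need neither the embedding nor the chambers. Our proof has three steps.
\begin{enumerate}[(1)]
\item We read off a few isometries preserving the nef cone from configurations of smooth rational curves, and express the involutions in terms of them.
\item We use these isometries to lower the degree of a class with respect to the pencil of lines through a cusp. Lemma~\ref{lem:matrix} shows that the descent does not stop too early.
\item We determine the stabilizer of this pencil.
\end{enumerate}

The group $M$, the polarizations, and the vectors $v_P,u_P$ used below are taken from~\cite[Section~6]{Sh24}, where the vectors define walls found by the computer. Everything we need about them is proved here. The use of reflections in vectors other than $(-2)$-vectors to compute $\Aut(X)$ goes back to Vinberg~\cite{Vinberg}. Step (2) follows the pattern of Noether's inequality for plane Cremona transformations, and degree with respect to an isotropic vector is also the measure used in~\cite{Conway}. See Remark~\ref{rem:origin} for a further debt, and~\cite{KOY} for recent work on geometric generators for another $K3$ surface, the Fermat quartic.

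Section~\ref{sec:notation} fixes notation. Section~\ref{sec:K3} contains two criteria valid for any $K3$ surface, and Section~\ref{sec:matrix} contains the inequality. The theorems are proved in Section~\ref{sec:Aut}.

\section{Notation and terminology}\label{sec:notation}
Let $X$ be a projective $K3$ surface. We write $\intf{\ ,\ }$ for the intersection form and $S_X^\vee$ for the dual lattice of $S_X$. The \emph{norm} of $x$ is $\intf{x,x}$. Isometries act from the left. A vector $v$ of negative norm defines the reflection
\[
s_v(x):=x-\frac{2\intf{x,v}}{\intf{v,v}}\,v .
\]
The \emph{Weyl group} $W$ is generated by the reflections in the $(-2)$-vectors of $S_X$. We identify a smooth rational curve with its class, and denote the set of these classes by $\Rats(X)$.

The nef-and-big cone $N_X$ is cut out of the positive cone by the inequalities $\intf{x,r}\ge0$ for $r\in\Rats(X)$. It is one of the chambers bounded by the mirrors of $W$, and $W$ permutes these chambers simply transitively~\cite[Chapter~8]{Huy}. Let $\ON$ be the group of isometries of $S_X$ that preserve $N_X$. This group permutes $\Rats(X)$, meets $W$ trivially, and contains every isometry that fixes an interior point of $N_X$.

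\section{Isometries of the N\'eron--Severi lattice of a $K3$ surface}\label{sec:K3}
\subsection{Isometries preserving $N_X$}
\begin{lemma}\label{lem:nef}
Let $\Delta\subset\Rats(X)$ be a finite set with connected dual graph. Suppose that its span contains a vector of positive norm, and that no $(-2)$-vector of $S_X$ is orthogonal to $\Delta$. Then every isometry of $S_X$ that permutes $\Delta$ belongs to $\ON$.
\end{lemma}
\begin{proof}
By the Perron--Frobenius theorem, the largest eigenvalue of the Gram matrix of $\Delta$ is simple and has an eigenvector $(c_r)$ with positive entries. The isometry therefore fixes $x:=\sum c_r r$. The eigenvalue is positive, so $\intf{x,r}>0$ for $r\in\Delta$. Any other smooth rational curve meets a member of $\Delta$, and so it also has positive intersection with $x$. Thus $x$ is an interior point of $N_X$.
\end{proof}

\subsection{Involutions of double coverings}
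Let $\kappa\in S_X$ be nef of norm $2$. The set $\Delta(\kappa)$ of smooth rational curves orthogonal to $\kappa$ is linearly independent, and forms a Dynkin diagram of type ADE. For $\Delta\subset\Delta(\kappa)$, let $w_\Delta\in W$ be the longest element of the Weyl group of $\Delta$. We put
\[
\theta(\kappa,\Delta)\colon x\mapsto w_\Delta(\intf{x,\kappa}\kappa-x).
\]
This involution fixes $\kappa$, permutes $\Delta$, and is $-1$ on the orthogonal complement of $\{\kappa\}\cup\Delta$. It reverses each component of type $A_\ell$ and fixes each vertex of a component of type $D_4$.

We use the following standard facts; see~\cite{SD} and~\cite[Section~3]{Sh16}. Either $\kappa=2p+r$, where $p$ is the class of an elliptic curve, $r\in\Rats(X)$ and $\intf{p,r}=1$, or $|\kappa|$ defines a double covering $X\to\PP^2$. In the latter case, the covering involution acts on $S_X$ as $\theta(\kappa,\Delta(\kappa))$.

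\begin{lemma}\label{lem:double}
Suppose that $\theta:=\theta(\kappa,\Delta)$ belongs to $\ON$, and that no member of $\Delta$ is congruent to $\kappa$ modulo $2S_X$. Then $|\kappa|$ defines a double covering whose involution acts as $\theta$.
\end{lemma}
\begin{proof}
Assume that $\kappa=2p+r$ as above. The class $\theta(p)$ is nef and $\intf{\theta(p),2p+r}=1$. Hence $\intf{\theta(p),p}=0$, so that $\theta(p)=p$ and $\theta(r)=r$. Since $r\in\Delta(\kappa)$, it follows that $r$ lies in the span of $\Delta$, and hence in $\Delta$. This contradicts the hypothesis. So $|\kappa|$ defines a double covering. Its involution and $\theta$ both preserve $N_X$ and differ by an element of $W$, so they coincide.
\end{proof}

\section{An inequality for stochastic matrices}\label{sec:matrix}
A \emph{pattern} is a two-to-one map $P\colon\{1,\dots,6\}\to\{1,2,3\}$. For a $6\times3$ matrix $Z=(z_{ij})$, we put
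\[
\sigma_j:=\sum_i z_{ij},\qquad Z(P):=\sum_i z_{i,P(i)},\qquad \|Z\|^2:=\sum_{i,j}z_{ij}^2 .
\]

\begin{lemma}\label{lem:matrix}
Let $Z$ have non-negative entries and row sums $1$. Put $t:=\|Z\|^2/2$, and suppose that $\sigma_j\le t$ for $j=1,2,3$. Then one of the following holds:
\begin{enumerate}[{\rm (i)}]
\item $Z(P)\ge t+2$ for some pattern $P$;
\item all entries of $Z$ are $0$ or $1$, and the column sums are $3,3,0$ in some order.
\end{enumerate}
\end{lemma}
\begin{proof}
Egerv\'ary's duality theorem for the assignment problem~\cite[Chapter~17]{Sch} says that, for a real square matrix $(m_{ij})$, there are real numbers $\mu_i,\lambda_j$ such that $m_{ij}\le\mu_i+\lambda_j$ for all $i,j$, with equality along the graph of some permutation. Apply it to $Z$ with each column written twice. Equal columns get the same number $\lambda_j=\max_i(m_{ij}-\mu_i)$. We obtain a pattern $P$ and numbers $\mu_1,\dots,\mu_6,\lambda_1,\lambda_2,\lambda_3$ such that
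\begin{equation}\label{eq:dual}
z_{ij}\le\mu_i+\lambda_j,\quad\text{with equality if } j=P(i).
\end{equation}
Adding a constant to all $\lambda_j$ and subtracting it from all $\mu_i$, we can make $\lambda_j\ge0$. Among the solutions of~\eqref{eq:dual} with $\lambda_j\ge0$, take one that minimizes $\sum\lambda_j$. Then some $\lambda_j$ vanishes, say $\lambda_3=0$, and so $\mu_i\ge z_{i3}\ge0$ for all $i$.

Suppose that $\lambda_1+\lambda_2\le1$. We have $t\ge2$ because $\sum\sigma_j=6$. Hence
\[
2t\le\sum_{i,j}z_{ij}(\mu_i+\lambda_j)=Z(P)+\sum_j\lambda_j(\sigma_j-2)\le Z(P)+t-2,
\]
which is (i).

Suppose that $\lambda_1+\lambda_2>1$. Call row $i$ \emph{tight at $j$} if $z_{ij}=\mu_i+\lambda_j$; in that case $z_{ij}\ge\lambda_j$. Thus no row is tight at both $1$ and $2$. Also $\lambda_1,\lambda_2\le1$, so both are positive. For $j=1,2$, some row $i$ with $P(i)\ne j$ is tight at $j$, since otherwise we could decrease $\lambda_j$ slightly and increase the two $\mu_i$ with $P(i)=j$ by the same amount. The two rows so obtained are distinct, and both satisfy $P(i)=3$. Therefore every row is tight at $1$ or at $2$, and hence $z_{i3}\le\mu_i<y_i:=z_{i1}+z_{i2}$. It follows that
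\[
z_{i1}^2+z_{i2}^2+z_{i3}^2\le y_i^2+y_iz_{i3}=y_i,
\]
with equality only if $z_{i1}z_{i2}=z_{i3}=0$. Summing over $i$ gives $2t\le\sigma_1+\sigma_2\le2t$. So equality holds throughout, and we have (ii).
\end{proof}

\section{Determination of $\Aut(\Xfg)$}\label{sec:Aut}
From now on, $X=\Xfg$.

\subsection{The lattice $S_X$}
Let $h$ be the pull-back of the class of a line. The conic $g=0$ lifts to two disjoint smooth rational curves $\gamma^\pm$, given by $w=\pm f$. Over each of the six points $f=g=0$, the surface $(w-f)(w+f)=g^3$ has a singularity of type $A_2$. We label the exceptional curves $e_i^\pm$ so that $\intf{\gamma^\pm,e_i^\pm}=1$ and $\intf{\gamma^\pm,e_i^\mp}=0$, and put $E_i:=e_i^++e_i^-$. The line through two cusps meets the sextic transversally at two more points, and lifts to a smooth rational curve
\[
\ell_{ij}=h-E_i-E_j .
\]
Let $\CCC$ be the set of the $29$ curves $\gamma^\pm,e_i^\pm,\ell_{ij}$.

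On the rational span of $h$ and the $e_i^\pm$, we use the coordinates
\[
d:=\intf{x,h}/2,\qquad a_i:=\intf{x,e_i^+},\qquad b_i:=\intf{x,e_i^-}.
\]
With $q(a,b):=a^2+ab+b^2$, we have
\begin{align}
3\intf{x,x'}&=6dd'-\sum_i\bigl((2a_i+b_i)a_i'+(a_i+2b_i)b_i'\bigr),\label{eq:form}\\
3\intf{x,x}&=6d^2-2\sum_i q(a_i,b_i).\label{eq:norm}
\end{align}
The next result is due to Degtyarev~\cite{Deg}. We include a proof.

\begin{proposition}\label{prop:SX}
The lattice $S_X$ has rank $13$, and is generated by $h$, $\gamma^+$ and the $e_i^\pm$. We have
\begin{align}
S_X&=\{\,d,a_i,b_i\in\Z,\ \ a_1-b_1\equiv\dots\equiv a_6-b_6 \bmod 3\,\},\label{eq:S}\\
S_X^\vee&=\{\,2d,a_i,b_i\in\Z,\ \ \textstyle\sum(a_i-b_i)\equiv0\bmod3\,\}.\label{eq:Sdual}
\end{align}
\end{proposition}
\begin{proof}
The form $f^2+g^3$ determines $(f,g)$ up to finitely many choices. Indeed, the cusps determine the irreducible quadric $g$ up to a scalar, and $(f'-f)(f'+f)=cg^3$ forces $c=0$ by degree. A $K3$ surface has only countably many polarizations of degree $2$, and each determines the branch sextic up to $\mathrm{GL}_3$. By the Torelli theorem, the periods of our surfaces therefore vary in dimension $16-9=20-13$. So the very general member has Picard number $13$.

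The right-hand sides of~\eqref{eq:S} and~\eqref{eq:Sdual} are the lattice $S$ generated by $h,\gamma^+,e_i^\pm$ and its dual. Let $x\in S_X\subset S^\vee$. By~\eqref{eq:norm}, we have $d\in\Z$. Modulo $S$, we may assume that $d=a_1=b_1=0$ and that each $(a_i,b_i)$ is $(0,0)$, $(1,0)$ or $(0,1)$. By~\eqref{eq:norm} again, the number of non-zero pairs is $0$ or $3$. In the second case, $x$ is a $(-2)$-vector orthogonal to $h$ and not in $S$. This is impossible, because $x$ or $-x$ would be effective and supported on the $e_i^\pm$. Hence $S_X=S$.
\end{proof}

The symmetric group $\Sym_6$ acts on $S_X$ by permuting the indices. The involution $\iota\colon w\mapsto-w$ fixes $h$ and interchanges the signs $\pm$. We put $M:=\langle\iota\rangle\times\Sym_6$. Lemma~\ref{lem:nef} with $\Delta=\CCC$ gives $M\subset\ON$.

\begin{lemma}\label{lem:period}
The group $\Aut(X)$ embeds in $\ON$, and $\Aut(X)\cap\Sym_6=\{1\}$.
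\end{lemma}
\begin{proof}
Since the Picard number is odd, an automorphism acts on the transcendental lattice as $\pm1$~\cite[Chapter~3, Corollary~3.5]{Huy}. It acts with the same sign on $S_X^\vee/S_X$, a group with elements of order $3$. An automorphism that is trivial on $S_X$ is therefore trivial on $H^2(X,\Z)$, and so it is the identity.

Suppose that $\pi\in\Sym_6$ acts on $S_X^\vee/S_X$ as $\pm1$. For $i\neq j$, let $y\in S_X^\vee$ have $a_i=b_j=1$ and all other coordinates $0$. The six residues $a_k-b_k \bmod 3$ of $\pi(y)\mp y\in S_X$ are equal and at least two of them vanish, so all of them vanish. Thus $\pi$ preserves every pair $\{i,j\}$, and $\pi=1$.
\end{proof}

\subsection{The pencil of lines through a cusp}
We put
\[
F:=h-E_6,\qquad\delta:=e_6^+-e_6^- .
\]
Then $F$ is the fiber class of an elliptic fibration with sections $\gamma^\pm,e_6^\pm$. For $i\le5$, we have $F=e_i^++e_i^-+\ell_{i6}$, and we call these three curves a \emph{triangle}.

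\begin{lemma}\label{lem:F}
{\rm (1)} Every smooth rational curve orthogonal to $F$ belongs to one of the five triangles.

{\rm (2)} No $y\in S_X^\vee$ orthogonal to $F$ satisfies $-2/3\le\intf{y,y}<0$.
\end{lemma}
\begin{proof}
If $\intf{y,F}=0$, then $2d=a_6+b_6$, and~\eqref{eq:norm} becomes
\[
-\intf{y,y}=\frac16(a_6-b_6)^2+\frac23\sum_{i\le5}q(a_i,b_i).
\]
A further curve in (1) would be disjoint from the triangles, giving $(a_6-b_6)^2=12$, which is impossible. For a vector as in (2), exactly one of the six terms would be non-zero, and exactly one $a_i-b_i$ would be prime to $3$. This contradicts~\eqref{eq:Sdual}.
\end{proof}

The triangles and the sections $\gamma^+,\gamma^-,e_6^-$ generate $S_X$, because $h+F=\gamma^++\gamma^-+E_1+\dots+E_5$. These sections meet the $i$th triangle in $e_i^+,e_i^-,\ell_{i6}$, respectively, and the only two of them that meet each other are $\gamma^-$ and $e_6^-$. Hence there is an isometry
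\[
\tau\colon\quad \gamma^-\leftrightarrow e_6^-,\qquad e_i^-\leftrightarrow\ell_{i6},\qquad \gamma^+\mapsto\gamma^+,\qquad e_i^+\mapsto e_i^+\qquad(i\le5).
\]
By Lemma~\ref{lem:nef}, it belongs to $\ON$. The vector $\delta-F$ is orthogonal to the triangles and has intersection numbers $0,-2,2$ with the three sections. So $\tau(\delta-F)=F-\delta$. Since $\iota(\delta)=-\delta$, the group $\langle\iota,\tau\rangle$ fixes $F$ and realizes all the substitutions
\begin{equation}\label{eq:dihedral}
\delta\mapsto\pm\delta+2mF\qquad(m\in\Z).
\end{equation}

\begin{lemma}\label{lem:stab}
The stabilizer of $F$ in $\ON$ is generated by $\iota$, $\tau$ and the group $\Sym_5$ of permutations of $1,\dots,5$.
\end{lemma}
\begin{proof}
Let $\varphi$ be in the stabilizer. By Lemma~\ref{lem:F}(1), it permutes the triangles and preserves their orthogonal complement $\Q F+\Q\delta$. So $\varphi(\delta)=\pm\delta+cF$. Since $(F+\delta)/2=h/2-e_6^-$ lies in $S_X^\vee$, the number $\intf{\varphi(F+\delta),\gamma^+}=1\pm1+c$ is an even integer. By~\eqref{eq:dihedral}, we may assume that $\varphi(\delta)=\delta$.

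The section $\varphi(\gamma^\pm)$ now has $a_6-b_6=\pm1$. By~\eqref{eq:S}, it meets the $i$th triangle in $e_i^\pm$. After composing $\varphi$ with an element of $\Sym_5$, we may therefore assume that it fixes $e_i^\pm$ for all $i\le5$. Then $\varphi$ is trivial on $F^\perp$, so $\varphi(\gamma^+)-\gamma^+$ is a multiple of $F$. Comparing norms gives $\varphi(\gamma^+)=\gamma^+$, and $\varphi=1$.
\end{proof}

\subsection{Two families of reflections}
For a pattern $P$, let $v_P$ be the vector with $d=1$ and
\[
(a_i,b_i)=(1,0),\ (0,1),\ (0,0)\quad\text{according as}\quad P(i)=1,\ 2,\ 3.
\]
If $P(6)=3$, we also put $u_P:=v_P+h/2-E_6$. These vectors lie in $S_X^\vee$, have norms $-2/3$ and $-1/6$, and have positive intersection with $F$. Since $3v_P,6u_P\in S_X$, the reflections
\[
s_{v_P}(x)=x+3\intf{x,v_P}v_P,\qquad s_{u_P}(x)=x+12\intf{x,u_P}u_P
\]
preserve $S_X$. We write $P$ as the word $P(1)\cdots P(6)$, and put $v:=v_{112233}$ and $u:=u_{112233}$. Each of the reflections above is conjugate to $s_v$ or $s_u$ under $\Sym_6$.

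\begin{lemma}\label{lem:refl}
The group $\Gamma:=\langle M,\tau,s_v,s_u\rangle$ is contained in $\ON$.
\end{lemma}
\begin{proof}
Start with the curves $\gamma^\pm,e_1^-,e_2^-,e_3^+,e_4^+,e_5^\pm$. For $v$, add $e_6^\pm$ and the $\ell_{ij}$ with $i<j\le4$. For $u$, add instead $\ell_{16},\dots,\ell_{46}$. Both configurations are connected. A vector orthogonal to either of them has
\[
b_1=b_2=a_3=a_4=a_5=b_5=0,\qquad a_1=a_2=b_3=b_4=:c .
\]
The remaining conditions are $d=c$, $a_6=b_6=0$ in the first case, and $d=3c/2$, $a_6=b_6=c$ in the second. So the orthogonal complements are the negative lines $\Q v$ and $\Q u$. They contain no $(-2)$-vector, because $3$ and $12$ are not squares. Now apply Lemma~\ref{lem:nef}.
\end{proof}

\subsection{The $463$ involutions}
We put $v':=v_{132231}$ and $v'':=v_{312231}$. By~\eqref{eq:form}, the vectors $u,v',v''$ are mutually orthogonal. Each of the following elements of $\Gamma$ is an involution, since its factors are commuting involutions:
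\begin{equation}\label{eq:thetas}
\theta_b:=s_v\cdot(12)(34)(56),\qquad\theta_c:=\tau,\qquad\theta_d:=s_us_{v'}s_{v''}\cdot(34).
\end{equation}

\begin{proposition}\label{prop:invols}
The involutions $\iota,\theta_b,\theta_c,\theta_d$ have $1+90+12+360=463$ conjugates under $M$. Each of them is the involution of a double covering $X\to\PP^2$.
\end{proposition}
\begin{proof}
Consider the following classes and Dynkin diagrams:
\begin{align*}
\kappa_b&=\ell_{12}+(e_3^++2\ell_{34}+e_4^+),\\
\Delta_b&=\{e_3^+,\ell_{34},e_4^+\}\cup\{e_5^+,e_5^-,\gamma^-,e_6^-,e_6^+\}&&(A_3+A_5),\\[4pt]
\kappa_c&=F+(\gamma^-+e_6^-),\\
\Delta_c&=\{\gamma^-,e_6^-\}\cup\{e_1^+,\dots,e_5^+\}&&(A_2+5A_1),\\[4pt]
\kappa_d&=2e_5^++(e_1^-+e_2^-+2e_5^-+2\gamma^-)\\
&\qquad+(\ell_{36}+2e_3^++3\gamma^++2e_4^++\ell_{46}),\\
\Delta_d&=\{e_1^-,e_2^-,e_5^-,\gamma^-\}\cup\{\ell_{36},e_3^+,\gamma^+,e_4^+,\ell_{46}\}&&(D_4+A_5).
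\end{align*}
In each case, $\kappa$ is orthogonal to $\Delta$ and has intersection number $2$ with its own first summand. So $\kappa$ is nef of norm $2$. No $r\in\Delta$ is congruent to $\kappa$ modulo $2S_X$. To see this, intersect with a neighbor of $r$ in $\Delta$, or, if $r=e_i^+\in\Delta_c$, with $e_j^-$ for some $j\ne i,6$.

The curves listed in case $b$ are orthogonal to $v$, and those in case $d$ are orthogonal to $u,v',v''$. So $\theta_b$ and $\theta_d$ act on them through the permutations in~\eqref{eq:thetas}. In all three cases, we see that $\theta$ agrees with $\theta(\kappa,\Delta)$ on $\{\kappa\}\cup\Delta$. It has $5$, $6$, $7$ orbits on $\Delta$, respectively. Its $(-1)$-eigenspace has dimension at least $7$, $6$, $5$, respectively; for $\tau$, use $\delta-F$ and the five vectors $e_i^--\ell_{i6}$. Since the rank is $13$, the fixed space of $\theta$ is spanned by $\kappa$ and the orbit sums in $\Delta$. Hence $\theta=\theta(\kappa,\Delta)$, and Lemma~\ref{lem:double} applies to $\theta$ and its conjugates.

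To count the conjugates, we write the images of $h$ in the form $(d;(a_i,b_i)_i)$:
\begin{align*}
\theta_b(h)&=(7;\,(6,0),(6,0),(0,6),(0,6),(0,0),(0,0)),\\
\theta_c(h)&=(5;\,(0,2),(0,2),(0,2),(0,2),(0,2),(6,2)),\\
\theta_d(h)&=(67;\,(42,0),(42,0),(0,48),(0,48),(0,0),(48,36)).
\end{align*}
Their $M$-orbits are distinct and have sizes $90$, $12$, $360$. In each case, the stabilizer of $\theta(h)$ in $M$ commutes with $\theta$. This gives the count.
\end{proof}

\begin{remark}
In the notation of~\cite[Section~6]{Sh24}, we have $\kappa_b=h_{\{1,2\}\{3,4\}}$, $\kappa_c=h_6^+$, and $\kappa_d=h_{+J}$ with $J=(\{5\},\{1,2\},\{3,4\},\{6\})$. So these are the involutions of types (a)--(d) of that paper.
\end{remark}

\subsection{The descent}
\begin{definition}
A vector $x\in S_X$ is \emph{reduced} if
\[
0<\intf{x,F}\le\intf{\varphi(x),F}\ \text{ for all }\varphi\in\Gamma,\qquad\text{and}\qquad|\intf{x,\delta}|\le\intf{x,F}.
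\]
\end{definition}
If $x\in S_X$ is nef or belongs to $\Rats(X)$, then the numbers $\intf{\varphi(x),F}$ are non-negative integers. Taking the smallest one and then using~\eqref{eq:dihedral}, we see that \emph{the orbit $\Gamma x$ contains a vector that is either orthogonal to $F$ or reduced.}

\begin{proposition}\label{prop:descent}
Let $x$ be reduced, with $\intf{x,x}\le0$ and $\intf{x,r}\ge0$ for all $r\in\CCC$. Then $\intf{x,x}=0$. Moreover, either $x$ is orthogonal to some $v_P$ or $u_P$, or $\intf{x,S_X}\subset3\Z$.
\end{proposition}
\begin{proof}
The reflections $s_{v_P},s_{u_P}$ and the transpositions $(i\,6)$ do not lower $\intf{x,F}$. Hence
\begin{equation}\label{eq:ineqs}
\intf{x,v_P}\ge0,\qquad\intf{x,u_P}\ge0,\qquad a_i+b_i\le a_6+b_6 .
\end{equation}
Put $\varepsilon:=\max(0,a_6+b_6-d)$ and $n:=d-\varepsilon$. Let $Z$ be the matrix with rows
\[
(a_i,\ b_i,\ n-a_i-b_i)\quad(i\le5),\qquad(a_6-\varepsilon,\ b_6-\varepsilon,\ d-a_6-b_6+\varepsilon).
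\]
Every row has sum $n$. We claim that $n>0$ and $z_{ij}\ge0$. We know that $a_i,b_i\ge0$. If $\varepsilon=0$, the claim follows from~\eqref{eq:ineqs} and $2d\ge\intf{x,F}>0$. If $\varepsilon>0$, then $n=\intf{x,F}$, we have $z_{i3}=\intf{x,\ell_{i6}}$ for $i\le5$, and the last row is $\frac12(n+\intf{x,\delta},\,n-\intf{x,\delta},\,0)$. So the claim holds in this case too.

Put $T:=\sigma_3+3\varepsilon$. Let $w_P:=u_P$ if $\varepsilon>0$ and $P(6)=3$, and let $w_P:=v_P$ otherwise. Then
\begin{align}
3\intf{x,\gamma^+}&=T-\sigma_1,\qquad3\intf{x,\gamma^-}=T-\sigma_2,\label{eq:id1}\\
3\intf{x,w_P}&=T+2n-Z(P),\label{eq:id2}\\
3\intf{x,x}&=2nT-\|Z\|^2.\label{eq:id3}
\end{align}
Indeed, for $i\le5$ we have
\[
2a_i+b_i=n+z_{i1}-z_{i3},\qquad a_i+2b_i=n+z_{i2}-z_{i3},
\]
and for $i=6$ the same holds with $3\varepsilon$ added on the right. Substituting in~\eqref{eq:form} gives~\eqref{eq:id1}. It also gives $3\intf{x,v_P}=T+2n-Z(P)$, with an extra term $3\varepsilon$ if $P(6)=3$. Since $\intf{x,h/2-E_6}=-\varepsilon$ when $\varepsilon>0$, we obtain~\eqref{eq:id2}. Finally, each row satisfies $2nz_{i3}-\sum_jz_{ij}^2=n^2-2q(z_{i1},z_{i2})$, so that
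\[
2nT-\|Z\|^2=6nd-2\sum_iq(z_{i1},z_{i2})=3\intf{x,x}+6\varepsilon(a_6+b_6-d-\varepsilon).
\]
The last term vanishes by the choice of $\varepsilon$, and~\eqref{eq:id3} follows.

Put $t:=\|Z\|^2/(2n^2)$. By~\eqref{eq:id1}, \eqref{eq:id3} and the definition of $T$, we have $\sigma_j\le T\le nt$ for all $j$. So Lemma~\ref{lem:matrix} applies to $Z/n$. In case (i), there is a pattern $P$ with
\[
0\le3\intf{x,w_P}\le T-nt=\frac{3\intf{x,x}}{2n}\le0,
\]
and hence $\intf{x,w_P}=\intf{x,x}=0$.

In case (ii), we have $t=3$ and $\max_j\sigma_j=3n$. So $T=3n$ and $\intf{x,x}=0$. Each entry of $Z$, as well as $\varepsilon=(T-\sigma_3)/3$ and $\intf{x,\gamma^+}=(T-\sigma_1)/3$, is $0$ or $n$. Hence $\intf{x,S_X}\subset n\Z$. The numbers $a_i-b_i=z_{i1}-z_{i2}$ take two of the values $n,-n,0$, so~\eqref{eq:S} shows that $3$ divides $n$.
\end{proof}

\begin{remark}\label{rem:origin}
The following explains the choice of $Z$, but is not needed in the proof. Let $L$ be the N\'eron--Severi lattice of a very general elliptic $K3$ surface with a $3$-torsion section~\cite{GS}, which has six fibers of type $I_3$. We can embed $S_X$ in $L$ as the orthogonal complement of a section (for $\varepsilon=0$) or of a fiber component (for $\varepsilon>0$). Then $Z$ lists the intersection numbers of $x$ with the $18$ fiber components. The idea of passing between the orthogonal complements of adjacent simple roots comes from Brink~\cite{Brink} and Borcherds~\cite{B2}.
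\end{remark}

\subsection{Proof of Theorem~\ref{thm:gens}}
We first show that $\Gamma=\ON$. Let $\varphi\in\ON$ and $x:=\varphi(F)$. Multiplying $\varphi$ by an element of $\Gamma$, we may assume that $x$ is orthogonal to $F$ or reduced. We have $\intf{x,\varphi(\gamma^+)}=1$. By Lemma~\ref{lem:F}(2), $x$ is orthogonal to no $v_P$ or $u_P$. So Proposition~\ref{prop:descent} shows that $x$ is not reduced. Thus $x$ and $F$ are orthogonal primitive nef classes of norm $0$, and $x=F$. Lemma~\ref{lem:stab} now gives $\varphi\in\Gamma$.

Let $H\subset\Aut(X)$ be generated by the $463$ involutions of Proposition~\ref{prop:invols}. It is normalized by $\Sym_6$, so $\Sym_6H$ is a group, and this group contains $M$ and $\tau$. By~\eqref{eq:thetas}, it contains $s_v$, hence $s_{v'}$ and $s_{v''}$, and hence $s_u$. Therefore
\[
H\subset\Aut(X)\subset\Gamma=\Sym_6H .
\]
Lemma~\ref{lem:period} gives $\Aut(X)=H$.

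For the last assertion, we only need the existence of $360$ Mordell--Weil translations of infinite order, since any such elements (for instance, those of~\cite{Sh24}) can be added to a generating set. By Lemma~\ref{lem:F}(1) and the Shioda--Tate formula~\cite[Chapter~6]{SS}, the Jacobian fibration $(F,\gamma^+)$ has Mordell--Weil rank $13-2-10=1$, and so it provides infinitely many. \qed

\subsection{Proof of Theorem~\ref{thm:rats}}
A smooth rational curve outside $\CCC$ is not orthogonal to $F$ by Lemma~\ref{lem:F}(1), and is not reduced by Proposition~\ref{prop:descent}. So every $\Gamma$-orbit in $\Rats(X)$ meets $\CCC$. Since $\Gamma=\Sym_6\Aut(X)$ and $\Sym_6$ preserves $\CCC$, every $\Aut(X)$-orbit meets $\CCC$. The $\Sym_6$-conjugates of $\tau$ carry $\gamma^-$ to each $e_i^-$, and $e_i^-$ to each $\ell_{ij}$, while $\iota$ interchanges the signs. Hence $\CCC$ lies in a single orbit. \qed

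\end{document}
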